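\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}

\newcommand{\K}{\mathcal{K}}
\newcommand{\po}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\title{Colored Graphs and the Facets of Chiral Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which finite regular polytopes occur as facets of chiral polytopes. For an orientably regular polytope $\K$ the only obstruction is a certain kind of orientation-reversing automorphism that fixes every facet of $\K$. When there is no such automorphism, $\K$ is the facet of infinitely many finite chiral polytopes. These are obtained from a properly edge-colored graph whose colors are the facets of $\K$, by adapting the construction of colorful polytopes. We also characterize the regular facets of finite chiral polytopes with a simple automorphism group, and show that all of them occur with alternating groups.
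\end{abstract}

\noindent{\bf Key words.} Abstract polytope, chiral polytope, extension, edge-colored graph.

\noindent{\bf MSC 2020.} Primary: 52B15. Secondary: 51M20, 05C25, 20B25.

\section{Introduction}

This paper is concerned with the extension problem for chiral polytopes, the abstract polytopes that have every possible rotation but no reflection. Given a polytope $\K$, the problem is to decide whether there is a chiral polytope, preferably a finite one, whose facets are isomorphic to $\K$. We solve it for every finite polytope $\K$.

Extension questions make up Problems 24--30 in the survey of Pellicer~\cite{pelsur}. A facet of a chiral polytope is either orientably regular, or chiral with regular facets (see Schulte \& Weiss~\cite{sw}). In the second case a chiral extension always exists~\cite{swfree}, and Cunningham \& Pellicer~\cite{cp} proved that it can be taken finite when $\K$ is finite (see also Montero~\cite{mon}). The first case, singled out as a fundamental question in Cunningham~\cite{cun}, is harder because $\K$ supplies no chirality of its own. To our knowledge it has been settled only for particular families. These include the facets used by Pellicer~\cite{pel} to obtain chiral polytopes of all ranks, the simplices (Conder, Hubard \& O'Reilly-Regueiro~\cite{cho}), and families of cubic toroids (Montero \& Toledo~\cite{mt}). In the negative direction, a regular polytope in which every edge lies in every facet has no finite chiral extension~\cite[Theorem~3.2]{cun}.

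We give a necessary and sufficient condition that can be read off from the automorphism group of $\K$ (Theorem~\ref{main}). It holds, in particular, for every finite orientably regular polytope whose group acts faithfully on the facets. For an orientably regular polyhedron it says that each face is adjacent to at least three other faces.

Our starting point is the colorful polytope of Araujo-Pardo, Hubard, Oliveros \& Schulte~\cite{ahos}. There a properly edge-colored graph prescribes how to assemble a polytope, and the symmetry of the polytope is governed by that of the colored graph. We take the facets of $\K$ as colors, and design a graph whose two-colored cycles tell all the colors apart. Related ways of assembling copies of a polytope appear in Danzer~\cite{dan} and Cunningham, Moch\'an \& Montero~\cite{cmm}, and permutation representations were used for chiral extensions in~\cite{pel,cp}. The device of joining coset diagrams and isolating a cycle of prime length is due to Higman and Conder (see~\cite{con}).

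Section~\ref{basic} collects the facts we need about regular and chiral polytopes. In Section~\ref{ext} we relate extensions to colored graphs, and in Section~\ref{obs} we find the obstruction. The graph is built in Section~\ref{flower} and its permutation group is computed in Section~\ref{group}. The classification, with consequences and examples, is in Section~\ref{class}.

\section{Basic notions}\label{basic}

For the general theory of abstract polytopes we refer to McMullen \& Schulte~\cite{ms}. A polytope is {\em regular\/} if its automorphism group is transitive on the flags. It is {\em chiral\/} if there are two flag orbits and adjacent flags always lie in different orbits. An {\em extension\/} of an $n$-polytope $\K$ is an $(n+1)$-polytope with all facets isomorphic to $\K$. A polytope is {\em flat\/} if every vertex is incident with every facet.

The group of a regular $n$-polytope is generated by involutions $\rho_0,\ldots,\rho_{n-1}$, where $\rho_i$ maps a base flag to its $i$-adjacent flag. The polytope is {\em orientably regular\/} if the rotations $\sigma_i:=\rho_{i-1}\rho_i$ generate a subgroup of index $2$. Elements of this subgroup are {\em even}, and the others are {\em odd}. A superscript $+$ always denotes the subgroup of even elements.

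Unless stated otherwise, $\K$ is a finite orientably regular $n$-polytope, $n\geq 2$, with automorphism group $\Gamma$. Put
\[ H:=\langle\rho_0,\ldots,\rho_{n-2}\rangle,\qquad
\Gamma_j:=\langle\rho_j,\ldots,\rho_{n-1}\rangle\quad(0\leq j\leq n-1). \]
Let $R$ be the set of facets of $\K$, on which $\Gamma$ acts from the left, and let $r:=|R|$. The base facet is denoted by $a$; its stabilizer is $H$. The orbit $R_j:=\Gamma_j a$ consists of the facets incident with the base $(j-1)$-face. Thus $R=R_0\supseteq R_1\supseteq\ldots\supseteq R_{n-1}$ and $|R_{n-1}|=2$.

We use the following form of the structure theorem of Schulte \& Weiss (see \cite{sw}, in particular Theorem~1 and Lemma~10).

\begin{propo}\label{sw}
The automorphism group of a chiral extension of $\K$ has generators $\sigma_1,\ldots,\sigma_n$ such that
\begin{itemize}
\item[(i)] $(\sigma_i\sigma_{i+1}\cdots\sigma_j)^2=1$ for $1\leq i<j\leq n$;
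\item[(ii)] $\langle\sigma_1,\ldots,\sigma_{n-1}\rangle$ is $\Gamma^+$ with its distinguished generators, and $\sigma_n\neq 1$;
\item[(iii)] $\Gamma^+\cap\langle\sigma_{j+1},\ldots,\sigma_n\rangle=\langle\sigma_{j+1},\ldots,\sigma_{n-1}\rangle$ for $1\leq j\leq n-1$.
\end{itemize}
Conversely, a group with such generators is the rotation group of a chiral or orientably regular extension of $\K$. This extension is regular if and only if the group has an automorphism with $\sigma_1\mapsto\sigma_1^{-1}$, $\sigma_2\mapsto\sigma_1^2\sigma_2$, and $\sigma_i\mapsto\sigma_i$ for $i\geq 3$.
\end{propo}

By a {\em colored graph\/} we mean a finite bipartite graph, with black and white vertices and possibly with multiple edges, whose edges are colored by $R$ so that each vertex lies on exactly one edge of each color. We do not require connectedness. The edges of any two colors form disjoint {\em two-colored cycles}. The colored graph with two vertices is the {\em dipole}.

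All actions other than that of $\Gamma$ on $\K$ are written on the right. We write $[f,h]:=f^{-1}h^{-1}fh$, and $G'$ for the commutator subgroup of a group $G$.

\section{Extensions from colored graphs}\label{ext}

Let $W$ be the free product of groups $\langle t_c\rangle$ of order $2$, one for each color $c\in R$. It acts on the vertices of any colored graph, with $t_c$ moving each vertex along its edge of color $c$. Define
\[ U:=W\rtimes\Gamma,\qquad \gamma t_c\gamma^{-1}=t_{\gamma c},\qquad \rho_n:=t_a,\qquad \sigma_n:=\rho_{n-1}\rho_n, \]
and let $\pi:U\to\Gamma$ be the projection. Parity extends to $U$ by declaring each $t_c$ odd. Note that $\pi(U^+)=\Gamma$. The group $W^+$ is generated by the elements
\[ g_b:=t_bt_a\qquad(b\in B:=R\setminus\{a\}), \]
each of which is inverted under conjugation by $\rho_n$. For $j\leq n-1$ we put
\[ U_j:=\langle\rho_j,\ldots,\rho_n\rangle=\langle t_c\mid c\in R_j\rangle\rtimes\Gamma_j, \]
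so that $U_j^+=\langle\sigma_{j+1},\ldots,\sigma_n\rangle$.

Since $t_{\gamma a}=\gamma\rho_n\gamma^{-1}$, the group $U$ arises from $\Gamma$ by freely adjoining an involution $\rho_n$ that commutes with $H$. In other words, $U=\Gamma*_H(H\times\langle\rho_n\rangle)$ is the group of the universal extension of $\K$ (see \cite[Section~4D]{ms}). As $H$ contains the odd element $\rho_0$, the subgroup $U^+$ is still edge-transitive on the tree of this amalgam. Hence (see Serre~\cite{serre})
\begin{equation}\label{amalgam}
U^+=\Gamma^+*_{H^+}\widehat H,\qquad\mbox{where }\ \widehat H:=H^+\cup\tau H^+,\quad \tau:=\rho_0\rho_n .
\end{equation}

Call a normal subgroup $N$ of $U^+$ {\em admissible\/} if $N\cap\Gamma^+=1$, $\sigma_n\notin N$, and
\begin{equation}\label{int}
\Gamma^+\cap NU_j^+=\Gamma_j^+\qquad(1\leq j\leq n-1).
\end{equation}

\begin{lemma}\label{dict}
The automorphism groups of the chiral extensions of $\K$ are the quotients $U^+/N$, where $N$ is admissible and is not normal in $U$.
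\end{lemma}

\begin{proof}
The group $U$ is obtained from the string Coxeter group $[\infty,\ldots,\infty]$ of rank $n+1$ by imposing all the relators of $\Gamma$. These are even, and they form a set invariant under conjugation by $\rho_0$. They therefore have the same normal closure in the Coxeter group as in its even subgroup, which is presented by the relations (i). So the groups satisfying (i)--(iii) of Proposition~\ref{sw} are the quotients of $U^+$ by admissible subgroups. The substitution in that proposition is conjugation by $\rho_0$, and it descends to $U^+/N$ exactly when $N$ is normal in $U$.
\end{proof}

We shall find $N$ by means of a permutation representation. A flag of the colorful polytope of~\cite{ahos} is a pair consisting of a vertex of the graph and a flag of the simplex on the color set. Replacing the simplex by $\K$, we consider pairs $(y,\gamma)$, where $y$ is a vertex of a colored graph $\G$ and $\gamma\in\Gamma$. The group $U$ acts on them by
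\begin{equation}\label{action}
(y,\gamma)\delta=(y,\gamma\delta)\quad(\delta\in\Gamma),\qquad (y,\gamma)t_c=(yt_{\gamma c},\gamma)\quad(c\in R).
\end{equation}
Geometrically, there is a copy of $\K$ at each vertex, and an edge of color $c$ attaches two copies along their facet $c$. Let $\Omega$ be the set of pairs with $y$ black and $\gamma$ even, or with $y$ white and $\gamma$ odd. We call its elements {\em points}. The group $U^+$ preserves $\Omega$, and $\Gamma^+$ acts freely on it.

The $H^+$-orbits in $\Omega$ are the sets $\{(y,\gamma)\in\Omega\mid\gamma a=c\}$, with $y$ and $c$ fixed. We identify them with the half-edges of $\G$. Since
\[ (y,\gamma)\tau=(yt_{\gamma a},\gamma\rho_0), \]
the group $\widehat H$ acts freely and its orbits are the edges of $\G$. An edge of color $c$ contains exactly one point with second coordinate $\gamma$, for each $\gamma$ with $\gamma a=c$.

We also need to attach the copies of $\K$ in ways that disregard the colors. A {\em gluing\/} is any free action of $\widehat H$ on $\Omega$ that extends the given action of $H^+$. By (\ref{amalgam}), a gluing and the given action of $\Gamma^+$ together define an action of $U^+$. An edge of $\G$ is {\em unaltered\/} if the gluing agrees with (\ref{action}) on its points. If $\xi$ and $\eta$ lie in different half-edges, these half-edges can be glued so that $\xi\tau=\eta$: identify their union with $\widehat H$ by $h\mapsto\xi h$ and $\tau h\mapsto\eta h$, for $h\in H^+$. When $\xi$ and $\eta$ lie on different edges, the {\em switch at $\xi,\eta$\/} consists of doing this and then gluing the two remaining halves of these edges to each other in any way.

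The effect of a change of gluing is local. Indeed, if $\beta\in\Gamma^+$ and $\beta a=b$, then $g_b=\beta\tau(\rho_0\beta^{-1}\rho_0)\tau$, and also $\sigma_n=(\rho_{n-1}\rho_0)\tau$. Following a point through these products gives the next lemma.

\begin{lemma}\label{local}
Let $(y,\gamma)\in\Omega$. For any gluing, $(y,\gamma)g_b$ is given by {\rm(\ref{action})} if both edges of the walk from $y$ with colors $\gamma b,\gamma a$ are unaltered. Similarly, $(y,\gamma)\sigma_n$ is given by {\rm(\ref{action})} if the edge of color $\gamma\rho_{n-1}a$ at $y$ is unaltered.
\end{lemma}

\section{An obstruction to chirality}\label{obs}

Let $k$ be the largest index with $R_k=R$. Thus $k=0$ precisely when $\K$ is not flat. We associate three normal subgroups of $\Gamma$ with $\K$:
\begin{align*}
Z&:=\{\gamma\in\Gamma\mid \gamma\mbox{ fixes every facet of }\K\},\\
T&:=\{\gamma\in\Gamma\mid \gamma\mbox{ fixes every face of rank less than }k\},\\
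C&:=\{\gamma\in T\mid \gamma\mbox{ commutes with every element of }Z^+\}.
\end{align*}
Here $Z$ and $T$ are the largest normal subgroups of $\Gamma$ contained in $H$ and $\Gamma_k$, respectively. In particular, $T=\Gamma$ if $\K$ is not flat. A {\em persistent mirror\/} of $\K$ is an odd element of $Z$ that commutes with every element of $C$.

The group $Z$ commutes with $W$. It is therefore normal in $U$, and each $u\in U$ acts on it by conjugation in the same way as $\pi(u)$.

\begin{propo}\label{nec}
Every admissible subgroup $N$ satisfies $\pi(N)\leq C$. If $\K$ has a persistent mirror, then $\K$ has no chiral extension, finite or infinite.
\end{propo}

\begin{proof}
We first show that $\pi(N)\leq T$. We may assume that $k\geq 1$. Since $W\leq U_k$, any $\nu\in N$ can be written as $\nu=\gamma v$ with $\gamma\in\Gamma$ and $v\in U_k$. Replacing the factors by $\gamma\rho_{n-1}$ and $\rho_{n-1}v$ if necessary, we can take both to be even. Then (\ref{int}) gives $\gamma\in\Gamma_k$, and so $\pi(\nu)\in\Gamma_k$. As $\pi(N)$ is normal in $\pi(U^+)=\Gamma$, it lies in $T$.

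The normal subgroups $N$ and $Z^+$ of $U^+$ intersect trivially, so they commute. Hence $\pi(N)\leq C$. A persistent mirror now centralizes $N$. Being odd, it generates $U$ together with $U^+$. Thus $N$ is normal in $U$, and Lemma~\ref{dict} applies.
\end{proof}

If $k\geq 2$, then $\rho_0$ commutes with the facet-transitive group $\Gamma_k$ and is a persistent mirror; this recovers \cite[Theorem~3.2]{cun}. If $r=2$, then $Z=H$ and $T\leq\langle\rho_{n-1}\rangle$ are normal subgroups with trivial intersection, so $\rho_0$ is again a persistent mirror. In the next two sections we may therefore assume that $r\geq 3$. Then $|B|\geq 2$ and $k\leq n-2$.

\section{The flower graph}\label{flower}

Choose distinct primes $p_b>25|\Gamma|^2$, one for each $b\in B$. The {\em petal\/} $X_b$ is a copy of $\mathbb{Z}/p_b$, with elements written $i_b$. We identify the zeros of all petals to a single element $0$. Let $X$ be the union of the petals and a disjoint set $S$, where $1\leq|S|\leq|\Gamma|$ and $|S|$ is chosen so that $|\Gamma|$ divides $|X|$.

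We define a permutation $\alpha_c$ of $X$ for each color $c$. Let $\alpha_a$ be the identity. For $c\in B$, let $\alpha_c$ fix $S$ pointwise and act on the petals by
\[
i_c\mapsto(i+1)_c,\qquad (-1)_b\mapsto(-1)_b,\qquad i_b\mapsto(-1-i)_b\quad(i\neq 0,-1),
\]
where $b$ runs through $B\setminus\{c\}$. The {\em flower graph\/} $\G$ has a black vertex $x^\bullet$ and a white vertex $x^\circ$ for each $x\in X$, and its edges of color $c$ join $x^\bullet$ to $(x\alpha_c)^\circ$. Each element of $S$ gives a dipole component.

The two-colored cycles with colors $b,c$ correspond to the cycles of $\alpha_b\alpha_c^{-1}$ and are twice as long. For $b\in B$, the permutation $\alpha_b$ has one cycle of length $p_b$, and its other cycles have length at most $2$. For distinct $b,c\in B$, the permutation $\alpha_b\alpha_c^{-1}$ has the cycle
\[ \big(\,0\ \ (-2)_b\ \ (-1)_b\ \ (-1)_c\ \ (-2)_c\,\big), \]
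acts on the rest of $X_b$ and of $X_c$ by the involution $i\mapsto -2-i$, and fixes everything else. So for each $b\in B$ there is one {\em long cycle\/} $L_b$, with colors $a,b$, passing through the $2p_b$ vertices over $X_b$. All other two-colored cycles have length at most $10$.

An edge is {\em free\/} if it has a color $c\in B$ and its black end is $i_b^\bullet$, with $b\neq c$ and $i\neq 0,\pm1$. Free edges do not lie on long cycles, and there are more than $5|\Gamma|$ of them in each color of $B$. Fix colors $c^*\in R\setminus R_{k+1}$ and $c_0\in B$. We change the gluing of $\G$ in three steps, never using an edge twice.

\smallskip
{\em Step 1.} For each dipole over $S$, perform a switch between its edge of color $c^*$ and a free edge.

\smallskip
{\em Step 2.} Fix $\gamma_0\in\Gamma$ with $\gamma_0a=c_0$. For each $\delta\in\Gamma$ with $\delta c_0\neq a$, take two free edges, of colors $\delta c_0$ and $c_0$. Let $\xi_\delta$ be the point of the first with second coordinate $\delta\gamma_0\rho_0$, and let $\eta_\delta$ be the point of the second with second coordinate $\gamma_0$. Perform the switch at $\xi_\delta,\eta_\delta$.

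\smallskip
{\em Step 3.} Let $\varphi_0:U^+\to\mathrm{Sym}(\Omega)$ be the action (\ref{action}) for the colored graph on the same vertices in which every pair $x^\bullet,x^\circ$ forms a dipole. Let $\Sigma$ be the centralizer of $H^+$ in $\mathrm{Sym}(\Omega)$. This is the wreath product of $H^+$ with the symmetric group on the half-edges. Free $\widehat H$-sets of equal size are isomorphic, so the gluing reached after Step~2 is the conjugate of $\varphi_0|_{\widehat H}$ by some $s_1\in\Sigma$. Take one more free edge. The elements of $\Sigma$ supported on its two half-edges form a subgroup whose conjugates generate $\Sigma$, and which therefore maps onto $\Sigma/\Sigma'$. Choose $s_2$ in this subgroup with $s_1s_2\in\Sigma'$, and conjugate the gluing by $s_2$. This affects only the chosen edge.

\smallskip
Let $\varphi:U^+\to\mathrm{Sym}(\Omega)$ be the resulting action. From now on $U^+$ acts through $\varphi$, unless we say otherwise. At most $2|S|+2|\Gamma|+1\leq 5|\Gamma|$ edges have been altered, none of them on a long cycle, and
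\begin{equation}\label{even}
\varphi|_{\Gamma^+}=\varphi_0|_{\Gamma^+},\qquad \varphi(\tau)=s^{-1}\varphi_0(\tau)s\quad\mbox{with } s\in\Sigma'.
\end{equation}
The points with second coordinate $\gamma$ form the {\em layer\/} $\Omega_\gamma$, which we identify with $X$.

\begin{lemma}\label{power}
For each $b\in B$ there is a power $h_b$ of $g_b$ that acts as follows. If $\{\gamma a,\gamma b\}=\{a,b\}$, then on the petal $X_b$ of $\Omega_\gamma$ both $h_b$ and $g_b$ act as the $p_b$-cycle that {\rm(\ref{action})} prescribes for $g_b$. All other points are fixed by $h_b$.
\end{lemma}

\begin{proof}
In the original action (\ref{action}), the element $g_b$ preserves $\Omega_\gamma$ and moves each point two steps along a cycle with colors $\gamma a,\gamma b$. Its cycles that come from long cycles survive in $\varphi$, by Lemma~\ref{local}. Its other cycles have length at most $5$. In each layer a given edge is traversed by at most one point. Hence the original cycles that use an altered edge contain at most $25|\Gamma|^2$ points in all. Outside this set of points the two actions of $g_b$ agree, so the set is invariant under $\varphi(g_b)$.

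It follows that the cycles of $\varphi(g_b)$ coming from $L_b$ have length $p_b$, and that all other cycles have length prime to $p_b$. Raise $g_b$ to an exponent that is congruent to $1$ modulo $p_b$ and divisible by all the other lengths.
\end{proof}

\section{The permutation group of the flower}\label{group}

The group $Z^+$ acts freely on $\Omega$. Call its orbits {\em fibers}, and let $m$ be their number; clearly $m\geq|X|\geq 5$. Let $\Lambda\cong Z^+\wr S_m$ be the centralizer of $Z^+$ in $\mathrm{Sym}(\Omega)$. For points $\xi,\eta,\zeta$ in three different fibers, the {\em pure $3$-cycle\/} $\langle\xi,\eta,\zeta\rangle$ is the element of $\Lambda$ that permutes these points cyclically and fixes every point outside their fibers. The next lemma is a version for $\Lambda$ of a classical fact: a transitive group generated by $3$-cycles is alternating.

\begin{lemma}\label{jordan}
If a group $J$ is generated by pure $3$-cycles and is transitive on $\Omega$, then $J\geq\Lambda'$.
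\end{lemma}

\begin{proof}
By the classical fact, $J$ induces $A_m$ on the fibers. So any three fibers support a pure $3$-cycle of $J$. For distinct points write $\xi\sim\eta$ if a pure $3$-cycle of $J$ maps $\xi$ to $\eta$. This defines a connected graph on $\Omega$, with two further properties.

(a) If $\xi\sim\eta$, then every third fiber contains a point $\mu$ with $\langle\xi,\eta,\mu\rangle\in J$. In fact, we can move $\mu$ from one fiber to another by conjugating with a pure $3$-cycle of $J$ that avoids the fibers of $\xi$ and $\eta$.

(b) If $\xi\sim\eta\sim\zeta$ and these points lie in three different fibers, then $\langle\xi,\eta,\zeta\rangle\in J$. By (a), the group $J$ contains elements $\langle\xi,\eta,\mu\rangle$ and $\langle\eta,\zeta,\mu'\rangle$ involving five different fibers. These generate the alternating group on the five points, extended $Z^+$-equivariantly.

Now let $\xi_0\sim\xi_1\sim\ldots\sim\xi_l$ be a shortest path between two points in different fibers, and suppose that $l\geq 2$. By (b), the points $\xi_i$ and $\xi_{i+2}$ always share a fiber, so $l\geq 3$. Choose $\mu\sim\xi_1$ in a third fiber. Repeated use of (b) gives $\mu\sim\xi_0$, $\mu\sim\xi_2$, $\mu\sim\xi_3$, and finally $\xi_0\sim\xi_3$, a contradiction. Thus any two points in different fibers are adjacent, and by (b) every pure $3$-cycle lies in $J$.

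In particular, $J$ is normal in $\Lambda=(Z^+)^m\rtimes S_m$ and contains $A_m$. Modulo $J$, the $m$ coordinate copies of $Z^+$ are identified elementwise. Their common image is therefore abelian and commutes with the image of a transposition. Hence $\Lambda/J$ is abelian.
\end{proof}

Let $\omega:=(0^\bullet,1)$. We now use the long cycles to find pure $3$-cycles through $\omega$. The same elements will also detect chirality.

\begin{lemma}\label{word}
For each $b\in B$ there is an element $w\in W^+$ that acts as a pure $3$-cycle and satisfies $\omega w=\omega g_b$. If $Z=Z^+$, then in addition $\rho_nw\rho_n$ acts trivially on $\Omega$.
\end{lemma}

\begin{proof}
Recall that if the supports of two permutations $f,h$ have just one point $o$ in common, then $[f,h]$ is the $3$-cycle $(o\ \ oh\ \ of)$.

Choose $c\in B\setminus\{b\}$, and list $B$ as $b_1,\ldots,b_{r-1}$ with $b_{r-2}=c$ and $b_{r-1}=b$. Put
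\[ f_1:=h_{b_1},\qquad f_i:=[f_{i-1},h_{b_i}]\quad(2\leq i\leq r-1),\qquad f:=f_{r-1}. \]
These elements preserve every layer. If $\gamma\notin Z$, then $\gamma$ does not preserve all the pairs $\{a,b_i\}$, since $|B|\geq2$. So some $h_{b_i}$ is trivial on $\Omega_\gamma$, and hence so is $f$.

If $\gamma\in Z$, then $h_{b_i}$ acts on $\Omega_\gamma$ by translating the petal $X_{b_i}$, by $+1$ if $\gamma$ is even and by $-1$ if $\gamma$ is odd. Different petals meet only in $0$. By induction, $f_i$ acts on this layer as $(0\ \ 0h_{b_i}\ \ 0h_{b_{i-1}})$ for $i\geq 2$. Thus $f$ acts on $\Omega_\gamma$ as
\[ \big(0\ \ 1_b\ \ 1_c\big)\ \mbox{ if }\gamma\in Z^+,\qquad
\big(0\ \ (-1)_b\ \ (-1)_c\big)\ \mbox{ if }\gamma\in Z\setminus Z^+ . \]

Next let $q:=g_ch_c^{-1}$. The edges of color $c$ at $1_b^\bullet$ and $(-1)_b^\bullet$ are unaltered. By Lemmas~\ref{local} and~\ref{power}, in each layer $\Omega_\gamma$ with $\gamma\in Z$ the element $q$ fixes $(-1)_b$ and every point of $X_c$. If $\gamma\in Z^+$, it sends $1_b$ to $(-2)_b$. Define
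\[ w:=f\cdot q^{-1}f^{-1}q . \]
On $\Omega_\gamma$ with $\gamma\in Z^+$ it acts as
\[ \big(0\ \ 1_b\ \ 1_c\big)\big(0\ \ (-2)_b\ \ 1_c\big)^{-1}=\big(0\ \ 1_b\ \ (-2)_b\big), \]
and it is trivial on all other layers. This proves the first claim.

Conjugation by $\rho_n$ inverts $q$ and all the $h_{b_i}$. Suppose that $Z=Z^+$. The computation above, with each $h_{b_i}$ inverted, shows that $\rho_nf\rho_n$ acts as $\big(0\ \ (-1)_b\ \ (-1)_c\big)$ on the layers with $\gamma\in Z$, and trivially elsewhere. Its support is fixed pointwise by $q$. The two permutations commute, and so $\rho_nw\rho_n$ acts trivially.
\end{proof}

Let $D:=\{u\in U^+\mid\pi(u)\in C\}$. This is a normal subgroup of finite index in $U^+$, and it contains $W^+$.

\begin{propo}\label{image}
$\varphi(W^+)=\varphi(D)=\Lambda'$.
\end{propo}

\begin{proof}
The long cycles are unaltered and their union is connected. Moving by elements of $\Gamma^+$, and by $\tau$ along these cycles, we see that every point $(y,\gamma)$ with $y$ over a petal has the form $\omega u$, where $u\in U^+$ and $\pi(u)=\gamma$. In view of Step~1, the group $U^+$ is transitive on $\Omega$.

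Let $J$ be generated by the pure $3$-cycles in $\varphi(W^+)$. Since $W^+$ and $Z^+$ are normal in $U^+$, the group $J$ is normal in $\varphi(U^+)$, and $U^+$ permutes its orbits. Let $Q\leq U^+$ be the stabilizer of the orbit $\omega J$. It contains the stabilizer of $\omega$. By Lemma~\ref{word} it also contains each $g_b$, and hence $W^+$.

For $\delta$ as in Step~2, write $\xi_\delta=\omega u$ and $\eta_\delta=\omega v$, with $\pi(u)=\delta\gamma_0\rho_0$ and $\pi(v)=\gamma_0$. Then $u\tau v^{-1}$ fixes $\omega$, and $\pi(u\tau v^{-1})=\delta$. There are $(1-1/r)|\Gamma|>|\Gamma|/2$ such elements $\delta$, so $\pi(Q)=\Gamma$ and $Q=U^+$. Thus $J$ is transitive, and Lemma~\ref{jordan} gives $\Lambda'\leq\varphi(W^+)\leq\varphi(D)$.

For the reverse inclusion, let $u\in D$. Identify the points of each dipole of Step~3 with $\Gamma$ by their second coordinates. Then $\varphi_0(u)$ acts on each dipole as right multiplication by $\pi(u)$, which commutes with $Z^+$. So $\varphi_0(u)$ is a product of $|X|$ elements of $\Lambda$ that are conjugate in $\Lambda$ and have order dividing $|\Gamma|$. Since $|\Gamma|$ divides $|X|$, we obtain $\varphi_0(u)\in\Lambda'$.

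Both $\varphi$ and $\varphi_0$ take values in the normalizer of $Z^+$ in $\mathrm{Sym}(\Omega)$, and $\Lambda'$ is normal in that group. Moreover $\Sigma'\leq\Lambda'$, because $Z^+\leq H^+$. By (\ref{even}), the homomorphisms $\varphi$ and $\varphi_0$ agree modulo $\Lambda'$ on the generators of $U^+$. Hence $\varphi(u)\in\Lambda'$.
\end{proof}

\section{The facets of chiral polytopes}\label{class}

We can now show that persistent mirrors are the only obstruction.

\begin{theorem}\label{main}
For a finite orientably regular polytope $\K$ of rank $n\geq 2$, the following are equivalent:
\begin{itemize}
\item[(a)] $\K$ has a chiral extension;
\item[(b)] $\K$ has infinitely many non-isomorphic finite chiral extensions;
\item[(c)] $\K$ has no persistent mirror.
\end{itemize}
In particular, these conditions hold if no odd automorphism fixes every facet of $\K$.
\end{theorem}

\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Proposition~\ref{nec}. Assume (c). Then $r\geq 3$, so we have the action $\varphi$. Define
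\[ N:=D\cap\ker\varphi, \]
a normal subgroup of finite index in $U^+$. Proposition~\ref{image} gives $D=NW^+$, and therefore
\begin{equation}\label{hol}
\pi(N)=C .
\end{equation}

We first check that $N$ is admissible. Since $\Gamma^+$ acts freely, $N\cap\Gamma^+=1$. Let $\gamma\in\Gamma^+$ and $\gamma=\nu v$, with $\nu\in N$ and $v\in U_j^+$. We must show that $\gamma\in\Gamma_j$. If $j\leq k$, then $C\leq\Gamma_k\leq\Gamma_j$, and so $\gamma=\pi(\nu)\pi(v)\in\Gamma_j$.

If $j>k$, choose a dipole over $S$, and write $e_\delta$ for its point with second coordinate $\delta$. The only altered edge of this dipole has color $c^*\notin R_j$. For $\delta\in\Gamma_j$ we have $\delta\rho_{n-1}a\in R_j$, so $e_\delta\sigma_n=e_{\delta\rho_{n-1}}$ by Lemma~\ref{local}. As $U_j^+$ is generated by $\Gamma_j^+$ and $\sigma_n$, it follows that $e_1v=e_{\pi(v)}$. But $e_1v=e_1\gamma=e_\gamma$, and hence $\gamma=\pi(v)\in\Gamma_j$. Taking $j=n-1$, we also see that $\sigma_n$ moves $e_1$. Thus $\sigma_n\notin N$, and $N$ is admissible.

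Next we show that $N$ is not normal in $U$. If $Z=Z^+$, the element $w$ of Lemma~\ref{word} satisfies $\rho_nw\rho_n\in N$ and $w\notin N$. Otherwise take an odd element $z\in Z$. By (c) and (\ref{hol}) there is a $\nu\in N$ with
\[ [\nu,z]=[\pi(\nu),z]\neq 1. \]
This commutator lies in $\Gamma^+$, so it does not lie in $N$. Hence $z$ does not normalize $N$.

By Lemma~\ref{dict}, the quotient $U^+/N$ is the group of a finite chiral extension of $\K$. Its order is at least $|\Lambda'|\geq m!/2$, which becomes arbitrarily large with the primes $p_b$. This proves (b).
\end{proof}

The facets of a chiral polytope are orientably regular, or chiral with regular facets \cite[Proposition~9]{sw}. Every finite chiral polytope with regular facets has a finite chiral extension \cite[Theorem~1]{cp}. Together with Theorem~\ref{main}, this completes the picture.

\begin{coro}
A finite polytope of rank at least $2$ is the facet of a chiral polytope if and only if it is chiral with regular facets, or orientably regular without a persistent mirror. In either case it is the facet of a finite chiral polytope.
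\end{coro}

The construction also identifies the group. Chiral polytopes with simplex facets and alternating groups of all large degrees were found in~\cite{cho}. The next result determines the regular facets for which alternating groups of arbitrarily large degree occur.

\begin{coro}\label{simple}
A finite orientably regular polytope $\K$ of rank at least $2$ has a finite chiral extension with a simple automorphism group if and only if $\K$ is not flat and $\Gamma$ acts faithfully on its facets. In that case $\K$ has a chiral extension with group $A_m$ for infinitely many $m$.
\end{coro}

\begin{proof}
If $k=0$ and $Z=1$, then $C=\Gamma$, $D=U^+$ and $\Lambda=S_m$. So $U^+/N\cong A_m$ by Proposition~\ref{image}.

Conversely, let $N$ be as in Lemma~\ref{dict}, with $U^+/N$ simple. By Proposition~\ref{nec}, the group $U^+\cap\pi^{-1}(T)$ contains $N$. It is normal in $U$, so it differs from $N$ and must be $U^+$. Thus $T=\Gamma$ and $k=0$. The group $Z^+$ embeds in $U^+/N$ as a proper normal subgroup, so it is trivial. An odd element of $Z$ would then be central in $\Gamma$, and hence a persistent mirror. Therefore $Z=1$.
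\end{proof}

Corollary~\ref{simple} applies whenever each face of $\K$ is determined by the facets containing it, for example to every regular convex polytope of dimension at least $2$. For polyhedra, the criterion of Theorem~\ref{main} takes an elementary form.

\begin{coro}
A finite orientably regular polyhedron is the facet of a chiral $4$-polytope if and only if each of its $2$-faces shares edges with at least three other $2$-faces.
\end{coro}

\begin{proof}
The neighbors of $a$ form the $H$-orbit of $\rho_2a$. The stabilizer of $\rho_2a$ in $H$ is $E:=H\cap\rho_2H\rho_2$, which contains $\rho_0$ and $Z$. If $Z$ has an odd element, then, as a normal subgroup of the dihedral group $H$, it contains $\rho_0$ or $\rho_1$ and has index at most $2$ in $H$. So if $a$ has at least three neighbors, then $Z=Z^+$ and Theorem~\ref{main} applies.

If $a$ has at most two neighbors, then $E$ is normalized by $H$ and by $\rho_2$. Thus $\rho_0\in Z$, which gives $\Gamma=\Gamma_1Z$ and $k\geq 1$. If also $\rho_1\in Z$, then $r=2$, a case excluded in Section~\ref{obs}. Otherwise $T\cap Z=1$, because $T\cap Z\leq\Gamma_1\cap H=\langle\rho_1\rangle$. Then $T$ and $Z$ commute, and $\rho_0$ is a persistent mirror.
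\end{proof}

For instance, the toroidal map $\{4,4\}_{(2,0)}$ is not the facet of any chiral polytope.

We close with two examples of rank $4$. They show that the criterion cannot be reduced to non-flatness, or to the condition $Z=Z^+$. Let $H$ be the group of a finite regular polyhedron that covers the icosahedron. It acts on the ten pairs of opposite triangles of the icosahedron, and thus on $\mathbb{Z}_2^{10}$. Let $\Gamma:=\mathbb{Z}_2^{10}\rtimes H$, and let $\rho_3$ be the basis vector belonging to the base triangle. Projection to $H$ shows that $H\cap\langle\rho_j,\ldots,\rho_3\rangle=\langle\rho_j,\ldots,\rho_2\rangle$ for $j=1,2,3$. So $\Gamma$ is the group of a regular $4$-polytope $\K$ (see \cite[Proposition~2E16]{ms}). It is orientably regular, with parity given by the coordinate sum together with the parity in $H$. A vertex lies in only $2^5$ of the $2^{10}$ facets, so $\K$ is not flat. The group $Z$ is the preimage in $H$ of the center $\{\pm I\}$ of $[3,5]$.

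If $H=[3,5]$, then $-I$ is odd and central in $\Gamma$. Hence this non-flat polytope has no chiral extension.

On the other hand, let $M$ be the kernel of $[3,10]\to[3,5]$, and take $H:=[3,10]/M'$. This is the group of a regular polyhedron by the quotient criterion \cite[Theorem~2E17]{ms}. Here $M$ is the orbifold group of a sphere with cone points of order $2$ at the twelve vertices of the icosahedron, so
\[ Z^+=M/M'\cong\mathbb{Z}_2^{12}/\langle(1,\ldots,1)\rangle . \]
This group is abelian and therefore lies in $C$. Every odd element of $Z$ acts on it nontrivially, by exchanging antipodal vertices. Thus $\K$ has odd automorphisms that fix every facet, but none is a persistent mirror, and $\K$ has infinitely many finite chiral extensions.

\end{document}
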